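\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\dd{\,\mathrm{d}}
\def\mm{\mathfrak{m}}
\def\HH{\mathsf{H}}
\def\kk{\mathsf{k}}
\def\EE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp regularity of Loglog-Euler patches]{Sharp boundary regularity of patches for the 2D Loglog-Euler type equation}
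\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study patch solutions of the active scalar equation obtained by inserting a slowly growing multiplier $m(\Lambda)$ into the Biot--Savart law of the 2D Euler equation, under the Osgood condition
$$\int_2^{\infty}\frac{\dd r}{r(\log r)m(r)}=\infty .$$
In the plane, $C^{n,\mu}$ regularity of the patch boundaries was known to persist up to an arbitrarily small loss of exponent.

First, we prove that there is no loss, for every $n\ge1$ and any number of patches. We also improve the known growth bounds.

Next, we prove global regularity in the half-plane for patches that touch the wall: $H^2$ boundaries remain $H^2$, and $C^{1,\mu}$ boundaries remain $C^{1,\mu-\varepsilon}$. Together with a blow-up theorem of Miao, Tan, Xue and Xue, this shows that the Osgood condition is the exact threshold for $H^2$ patches in the half-plane, as they conjectured.

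Finally, we show that the half-plane result is sharp. For unbounded $m$ one cannot take $\varepsilon=0$, and our growth bound is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the active scalar equation
\begin{equation}\label{eq}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}m(\Lambda)\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$, in the plane $\RR^2$ or in the half-plane $\RR^2_+=\{x_2>0\}$. In the second case $\omega$ is extended oddly across the wall $\{x_2=0\}$, so that $u_2=0$ there. For a function $f$ on $(0,\infty)$ write $f^{[k]}=(r\partial_r)^kf$. Given $n\ge1$, our hypotheses on the symbol are
\begin{gather}
m\in C^{n+2}(0,\infty)\text{ is positive and nondecreasing, and } m^{[1]},\dots,m^{[n+2]}\text{ are bounded};\tag{H}\label{H}\\
\HH(r)\triangleq\int_2^r\frac{\dd s}{s(\log s)m(s)}\to\infty\quad\text{as }r\to\infty.\tag{Osg}\label{Osg}
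\end{gather}
They cover the following examples.
\begin{itemize}
\item \emph{The 2D Euler equation}, $m\equiv1$. Here $\HH^{-1}$ is a double exponential.
\item \emph{The Loglog-Euler equation} of Chae, Constantin and Wu \cite{CCW}, with $m(r)=\log^\beta(1+\log(1+r^2))$ and $0<\beta\le1$.
\item \emph{All Loglog-Euler type equations} of Tan, Xue and Xue \cite{TXX}. By \cite[Lemma 2.1]{TXX}, their hypotheses imply $r(\log r)m'(r)/m(r)\to0$. Hence $rm'(r)\to0$ at infinity and
\begin{equation}\label{slow}
m(r)\le C\sqrt{\log r},\qquad m(r^2)\le Cm(r)\qquad(r\ge2).
\end{equation}
They also assume that $rm'(r)$ has a limit at $0$ and that $m'$ satisfies Mikhlin--H\"ormander bounds, which gives \eqref{H}.
\end{itemize}

By \emph{patch data} we mean $\omega_0=\sum_{j=1}^Na_j\mathbf 1_{D_j}$, where $a_j\in\RR$ and the $D_j$ are bounded Jordan domains with pairwise disjoint boundaries. In the half-plane we require $D_j\subset\RR^2_+$, and $\partial D_j$ may touch the wall. There is a unique global Lagrangian solution $\omega(t)=\sum_j a_j\mathbf 1_{D_j(t)}$ (Lemma \ref{lem:flow}). The problem is to determine the regularity of the curves $\partial D_j(t)$.

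For the Euler equation in the plane, Chemin \cite{Ch} proved that $C^{n,\mu}$ regularity persists for all time; see also Bertozzi and Constantin \cite{BC}. Kiselev, Ryzhik, Yao and Zlato\v s \cite{KRYZ} proved persistence of $C^{1,\mu}$ regularity for Euler patches touching the wall of the half-plane, and Kiselev and Li \cite{KLi} treated bounded domains.

When $m$ is unbounded, the velocity of a patch is not Lipschitz. Elgindi \cite{El} showed that a $C^{1,\mu}$ patch in the plane nevertheless stays in $C^{1,\mu-\varepsilon}$ for every $\varepsilon>0$. Tan, Xue and Xue \cite[Theorems 1.2 and 1.3]{TXX} extended this to $C^{n,\mu-\varepsilon}$ and to several patches. For one patch their bound has the form
\begin{equation}\label{old}
C\Big(\HH^{-1}\big(C(1+t)\log^{\kappa_0}(e+t)\big)\Big)^{C\log^{\kappa_0}(e+t)}\quad\text{with some }\kappa_0>0,
\end{equation}
and for several patches it is larger by one more exponential. A local Sobolev theory for general radial kernels was recently given by Maga\~na \cite{Ma}. In the half-plane, Miao, Tan, Xue and Xue \cite{MTXX} constructed $H^2$ patches that touch the wall and become singular in finite time when \eqref{Osg} fails. Global regularity of touching patches under \eqref{Osg} is conjectured in \cite[Remark 1]{MTXX} and stated as an open problem in \cite[Remark 3]{TXX}. Two questions therefore remain.
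\begin{quote}
\emph{Does the loss of H\"older exponent really occur? Do patches that touch the wall stay regular under the Osgood condition?}
\end{quote}

To state the answers, let $z_j(\cdot,t)$ be an arc-length parametrization of $\partial D_j(t)$, and put
\[
\EE_{n,\gamma}(t)\triangleq\sum_{j=1}^N\Big(|\partial D_j(t)|+\|z_j'(t)\|_{C^{n-1,\gamma}}\Big)+\sup_{x\ne x'}\frac{\operatorname{arc}(x,x')}{|x-x'|}.
\]
The supremum is over points of $\bigcup_j\partial D_j(t)$. Here $\operatorname{arc}(x,x')$ is the length of the shorter arc joining $x$ to $x'$, and equals $1$ if they lie on different curves. Our first result removes the loss in the plane.

\begin{theorem}\label{thm:plane}
Let $n\ge1$ and $\mu\in(0,1)$, and let $m$ satisfy \eqref{H} and \eqref{Osg}. Consider patch data in $\RR^2$ with $C^{n,\mu}$ boundaries. Then the curves $\partial D_j(t)$ are of class $C^{n,\mu}$ for all $t\ge0$, and
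\[
\EE_{n,\mu}(t)\le\HH^{-1}\big(C(1+t)\big),
\]
where $C$ depends only on $m,n,\mu$ and the data.
\end{theorem}

Thus the logarithms in \eqref{old} and the extra exponential for several patches are also unnecessary. By reflection, the theorem covers patches in $\RR^2_+$ that do not touch the wall. The next result allows them to touch it.

\begin{theorem}\label{thm:half}
Let $m$ satisfy \eqref{H} with $n=1$, \eqref{Osg}, and $m(r)=o(\log r)$ as $r\to\infty$. Consider patch data in $\RR^2_+$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the boundaries are $C^{1,\mu}$ with $\mu\in(0,1)$, then $\EE_{1,\mu-\varepsilon}$ is bounded on bounded time intervals for every $\varepsilon\in(0,\mu)$. If moreover $m(r)=O(\sqrt{\log r})$, then
\[
\EE_{1,\mu-\varepsilon}(t)\le\HH^{-1}\big(C_\varepsilon(1+t)\big).
\]
If $m$ is bounded, this holds with $\varepsilon=0$.
\item If the boundaries are $H^2$, that is, have square integrable curvature, then they remain $H^2$, with norms bounded on bounded time intervals.
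\end{enumerate}
\end{theorem}

For $m\equiv1$, part (i) gives a double exponential bound for any number of patches; the bound of \cite{KRYZ} for several patches is a triple exponential. Part (ii) completes the following dichotomy.

\begin{coro}\label{cor}
Let $m\in C^5(0,\infty)$ be positive, nondecreasing and unbounded, with $|m^{(k+1)}(r)|\le Cr^{-k}m'(r)$ for $k\le4$. Suppose that $rm'(r)$ has a finite limit at $0$, that $r(\log r)m'(r)/m(r)$ has a finite limit at infinity, and that $rm''(r)/m'(r)\to-1$ at infinity. If \eqref{Osg} holds, then all $H^2$ patch data in $\RR^2_+$ generate global $H^2$ patch solutions. If \eqref{Osg} fails, then some $H^2$ patch solution becomes singular in finite time.
\end{coro}

The second assertion is \cite[Theorem 1]{MTXX}. For the first, \eqref{Osg} forces the limit of $r(\log r)m'/m$ to be $0$. Then \eqref{H} and \eqref{slow} hold as above, and Theorem \ref{thm:half} applies.

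In view of Theorem \ref{thm:plane}, one might expect the $\varepsilon$ in Theorem \ref{thm:half} to be removable. It is not, and the growth rate cannot be improved either.

\begin{theorem}\label{thm:sharp}
Let $m$ be as in Theorem \ref{thm:half}, and unbounded.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\mu\in(0,1)$ there is a single $C^{1,\mu}$ patch in $\RR^2_+$ such that $\sup_{0<t<T}\|z_1'(t)\|_{C^\mu}=\infty$ for every $T>0$.
\item If $m(r^2)\le Cm(r)$ for $r\ge2$, there are $c>0$ and a pair of smooth patches in $\RR^2_+$ such that, for every $\gamma\in(0,1)$, we have $\|z_1'(t)\|_{C^\gamma}\ge\HH^{-1}(ct)$ for all large $t$.
\end{enumerate}
\end{theorem}

By \eqref{slow}, all these theorems apply to every Loglog-Euler type equation of \cite{TXX}. Their proofs have three main ingredients.
\begin{itemize}
\setlength\itemsep{.3em}
\item \emph{Iteration in the length scale.} Suppose that the curves are almost flat and well separated at scale $\ell$. We show that the same holds at scale $\ell/B_1$, with $B_1$ fixed, for a time comparable to $1/(m(1/\ell)\log(1/\ell))$. By \eqref{Osg}, these times have infinite sum.
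\item \emph{The unbounded term is skew-adjoint.} In the plane, the only part of the equation for the tangent angle that is unbounded on $C^{n-1,\mu}$ is a Fourier multiplier with symbol close to $i\operatorname{sgn}(k)m(|k|)$, up to a constant factor. The group that it generates is bounded on H\"older spaces, because $rm'(r)$ is bounded. The role of such a dispersive term in patch dynamics was identified by Kiselev and Luo \cite{KL1,KL2}, who used it to prove ill-posedness for Euler and $\alpha$-SQG patches.
\item \emph{A tangential estimate for the mirror image.} In the half-plane, the delicate term is a double layer potential of the reflected curve. We bound its derivative along the boundary in \eqref{Pprime}. This replaces the estimate for discs that is sought in \cite[Remark 3]{TXX}. At height $d$ above the wall, and at frequencies of order $1/d$, the mirror image multiplies the symbol by $1-e^{-2d|k|}$. The resulting dispersion causes the loss in Theorem \ref{thm:sharp}(i).
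\end{itemize}
We also use several known ideas. The time-dependent H\"older exponent goes back to Bahouri and Chemin \cite{BaC}. The smallness of the slope near the wall is exploited in \cite{KRYZ,KYZ,GP}. Our $H^2$ estimate is in the spirit of Gancedo and Patel \cite{GP} and of Jeon and Zlato\v s \cite{JZ}, and our separation condition is close to that of \cite{JZ}. Theorem \ref{thm:sharp}(ii) adapts the hyperbolic flow scenario of Kiselev and \v Sver\'ak \cite{KS} and the barrier method of \cite{KRYZ,MTXX}; for Euler patches in a bounded domain see \cite{KLi}.

\begin{remark}
We do not treat $C^{n,\mu}$ regularity with $n\ge2$ for patches that touch the wall. We also do not know whether the rate in Theorem \ref{thm:plane} is attained by disjoint patches in the plane, or whether such patches can blow up when \eqref{Osg} fails.
\end{remark}

Section \ref{sec:prelim} contains the kernel estimates and the approximation scheme, and Section \ref{sec:contour} sets up the rescaled contour equation. Theorems \ref{thm:plane}, \ref{thm:half} and \ref{thm:sharp} are proved in Sections \ref{sec:plane}, \ref{sec:half} and \ref{sec:sharp}.

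\medskip\noindent\textbf{Notations.}
We identify $\RR^2$ with $\mathbb C$, so that $x\cdot x'=\re(x\overline{x'})$. For $f$ on $\RR$ put $\delta_hf(\xi)=f(\xi+h)-f(\xi)$ and
\[
[f]_\gamma=\sup_{0<|h|\le1}\frac{\|\delta_hf\|_\infty}{|h|^\gamma},\qquad
[f]_{k,\gamma}=[f]_\gamma+\sum_{j=1}^k\big(\|f^{(j)}\|_\infty+[f^{(j)}]_\gamma\big),\qquad
\|f\|_{k,\gamma}=\|f\|_\infty+[f]_{k,\gamma}.
\]
Unless stated otherwise, constants depend only on $m$, $n$, $\mu$, $\max_j|a_j|$ and $\|\omega_0\|_{L^1\cap L^\infty}$. We write $A\approx B$ when $C^{-1}A\le B\le CA$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the kernel}
Put $\mm(\rho)=1+m(1/\rho)$. This function is nonincreasing. By \eqref{H} and the monotonicity of $m$,
\begin{equation}\label{mprop}
\mm(\rho\sigma)\le\mm(\rho)+C\log_+(1/\sigma),\qquad
\HH(r^p)\le\HH(r)+\frac{\log p}{m(2)}\quad(r\ge2,\ p\ge1).
\end{equation}
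The Biot--Savart law is $u=K*\omega$, where
\[
K(x)=\frac{iG(|x|)}{\bar x},\qquad G(\rho)=\frac1{2\pi}\Big(m(0^+)+\int_0^\infty J_0(\rho r)m'(r)\dd r\Big)
\]
and $J_0$ is the Bessel function; see \cite[Lemma 1]{MTXX}. The opposite sign convention for $K$ only changes the sign of $\omega$.

\begin{lemma}\label{lem:G}
We have $|G(\rho)-\frac1{2\pi}m(1/\rho)|\le C$, and $|G^{[k]}|\le C$ for $1\le k\le n+1$. In particular, $|\nabla^kK(x)|\le C\mm(|x|)|x|^{-k-1}$ for $0\le k\le n+1$.
\end{lemma}

\begin{proof}
The substitution $r=\tau/\rho$ gives
\[
2\pi G(\rho)=m(1/\rho)+\int_0^\infty\frac{J_0(\tau)-\mathbf 1_{(0,1)}(\tau)}{\tau}\,m^{[1]}(\tau/\rho)\dd\tau .
\]
The fraction is integrable, since $J_0(\tau)=1+O(\tau^2)$ and $|J_0(\tau)|\le C\tau^{-1/2}$. Now apply $(\rho\partial_\rho)^k$ and use \eqref{H}.
\end{proof}

\subsection{Lagrangian solutions and their approximation}
A \emph{Lagrangian solution} is $\omega(t)=\omega_0\circ\Phi_t^{-1}$, where the $\Phi_t$ are measure preserving homeomorphisms with $\Phi_0=\mathrm{id}$ and $\partial_t\Phi_t=(K*\omega(t))\circ\Phi_t$. Under the hypotheses of \cite{TXX}, this is the Yudovich type solution of \cite[Theorem 1.1]{TXX}.

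Fix a smooth function $\chi:\RR\to[0,1]$ with $\chi=1$ on $(-\infty,\frac1{16}]$ and $\chi=0$ on $[\frac18,\infty)$. For $M\ge1$ let
\[
G_M(\rho)=G(\rho)\,\chi\big(M^{-1}\log(1/\rho)\big),
\]
and let $K_M$ be the corresponding kernel. The cutoff varies only where $|G|\le CM$, by \eqref{mprop}. Therefore
\begin{equation}\label{GM}
|G_M|\le C\mm,\qquad |G_M^{[k]}|\le C\quad(1\le k\le n+1),\qquad\text{uniformly in }M.
\end{equation}
The kernel $K_M$ vanishes near $0$, is divergence free, and has $n+1$ bounded derivatives. By the Picard theorem, the equation with kernel $K_M$ has a global solution whose flow $\Phi^M_t$ consists of $C^{n+1}$ diffeomorphisms.

\begin{lemma}\label{lem:flow}
Assume \eqref{H} and \eqref{Osg}, and let $\omega_0\in L^1\cap L^\infty$. Then \eqref{eq} has a unique global Lagrangian solution, and $\Phi^M\to\Phi$ uniformly on $[0,T]\times\RR^2$ for every $T$.
\end{lemma}

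\begin{proof}
This is the classical argument; compare \cite[Section 2.3]{MP} and \cite[Section 3]{TXX}. Let $\nu(\delta)=\delta\,\mm(\delta)\log(1/\delta)$. Near $0$ this is comparable to an increasing function, by \eqref{mprop}, and $\int_0\dd\delta/\nu(\delta)=\infty$. If $\Phi,\Psi$ preserve measure, $\|\Phi-\Psi\|_\infty\le\delta\le\frac14$ and $|x-\tilde x|\le\delta$, then
\begin{equation}\label{stab}
\int\big|K(x-\Phi(x'))-K(\tilde x-\Psi(x'))\big|\,|\omega_0(x')|\dd x'\le C\nu(\delta).
\end{equation}
Indeed, where $|x-\Phi(x')|\le4\delta$ we estimate the two kernels separately, and elsewhere we use the bound on $\nabla K$. The same inequality holds for $K_M$, and $\|K-K_M\|_{L^1}\to0$. Osgood's lemma shows that $\Phi^M$ is Cauchy in the uniform norm. The limit preserves measure and is the flow of a velocity with modulus of continuity $C\nu$, so it consists of homeomorphisms. Uniqueness follows from \eqref{stab} and Osgood's lemma.
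\end{proof}

Odd symmetries of $\omega_0$ are preserved, so for odd data the flows $\Phi$ and $\Phi^M$ leave $\RR^2_+$ and the wall invariant. In Sections \ref{sec:contour}--\ref{sec:half} we work with the approximate solutions and drop the index $M$. We use only \eqref{GM}, so all bounds are uniform in $M$.

\section{Contour dynamics at the scale of regularity}\label{sec:contour}

\subsection{Mathematical formulation}
We parametrize closed curves counterclockwise by periodic functions $z$ on $\RR$, and write
\[
z'=e^w,\qquad w=\alpha+i\theta,\qquad p=e^{-2i\theta}.
\]
The functions $\alpha$ and $p$ are periodic, and the tangent angle $\theta$ increases by $2\pi$ over a period.

\begin{definition}
A finite family of curves is \emph{$(\ell,\gamma)$-regular} if, after dilation by $1/\ell$ and parametrization by arc-length,
\begin{enumerate}[label=(\alph*)]
\item $[\theta]_{n-1,\gamma}\le\frac1{100}$ on each curve, and
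\item any two points not joined by an arc of length less than $1$ are at distance at least $\frac12$.
\end{enumerate}
\end{definition}

By compactness, disjoint $C^{n,\gamma}$ Jordan curves are $(\ell,\gamma)$-regular for all small $\ell$. The property is preserved when $\ell$ or $\gamma$ decreases.

Fix $\ell\le\frac14$ and a time $t_0$, and put
\[
A=A(\ell)=\mm(\ell)\log(1/\ell)\ge1 .
\]
The rescaled vorticity $\omega(\ell x,t_0+t/A)$ solves the same equation with $G$ replaced by $G(\ell\rho)/A$. We keep the letters $x,t,u,\omega$ for the rescaled quantities. Let
\[
g(\rho)=\chi(\rho)\,G(\ell\rho)/A,\qquad R(x)=\int_{|x|}^\infty g(\rho)\frac{\dd\rho}\rho,\qquad \kk(x)=-\nabla R(x)=\frac{g(|x|)}{\bar x},
\]
and split $u=i\kk*\omega+U$. The kernel of $U$ vanishes for $|x|\le\frac1{16}$, and its $k$-th derivatives are bounded by $C\mm(\ell)A^{-1}|x|^{-k-1}$. Use $\|\omega\|_{L^\infty}\le C$ within distance $1/\ell$, and $\|\omega\|_{L^1}\le C\ell^{-2}$ beyond it. This gives
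\begin{equation}\label{U}
\|\nabla^kU\|_\infty\le C\qquad(1\le k\le n+1).
\end{equation}
The profile $g$ vanishes for $\rho\ge\frac18$ and satisfies
\begin{equation}\label{g}
|g^{[k]}|\le C\quad(1\le k\le n+1),\qquad|g(\rho)|\le C\lambda(\rho),\qquad\lambda(\rho)\triangleq1+\kappa\log_+(1/\rho).
\end{equation}
By \eqref{mprop} we may always take $\kappa=1$. If $m$ is bounded we may take $\kappa=0$. If, for some $\epsilon\in(0,1]$,
\begin{equation}\label{eps}
\mm(\rho)\le\epsilon\log(1/\rho)+\log(1/\ell)\qquad\text{for all }\rho\in(0,1],
\end{equation}
we may take $\kappa=\epsilon/A$. For $a>0$ and $0<\rho\le r$, uniformly in $\kappa\in[0,1]$, we have
\[
\lambda(\rho^2)\le2\lambda(\rho),\qquad\rho^a\lambda(\rho)\le C_ar^a\lambda(r),\qquad\int_0^r\sigma^{a-1}\lambda(\sigma)\dd\sigma\le C_ar^a\lambda(r).
\]
We use these inequalities without comment. All H\"older exponents $\gamma$ in Sections \ref{sec:contour}--\ref{sec:half} lie in $[\mu/2,\mu]$.

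We shall work with parametrizations of the rescaled curves that satisfy the following conditions:
\begin{equation}\tag{G}\label{G}
\begin{gathered}
|\alpha|\le\tfrac1{10},\qquad|\delta_hw|\le\tfrac1{10}\ \text{ for }|h|\le1,\\
\text{points not joined by a parameter interval of length $<1$ are at distance $\ge\tfrac14$}.
\end{gathered}
\end{equation}
In that case $\frac12|\sigma|\le|\delta_\sigma z|\le2|\sigma|$ for $|\sigma|\le1$, and every period exceeds $60$.

\begin{lemma}\label{lem:restart}
\textup{(i)} Suppose that the curves are $(\ell,\gamma)$-regular at time $t_0$. In the rescaled variables, parametrize them by arc-length at $t=0$ and let $\partial_tz=u(z,t)$. For every $C_*$ there is $\tau>0$, independent of $\ell$, such that \eqref{G} holds with strict inequalities as long as $t\le\tau$ and $|\partial_tw|\le C_*$.

\textup{(ii)} If the rescaled curves satisfy \eqref{G} and $[w]_{n-1,\gamma}\le B$, then the original curves are $(\ell/B_1,\gamma)$-regular, where $B_1\ge2$ depends only on $B,n,\mu$.
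\end{lemma}

\begin{proof}
(i) The conditions on $w$ are clear. Since $\kk$ is integrable, \eqref{U} gives $|u(x)-u(x')|\le C(1+|x-x'|)$. So a distance that is initially at least $\frac12$ stays above $\frac13$ for a fixed time.

(ii) In the arc-length variable, $[\theta]_{n-1,\gamma}\le C_B$. Dilation by $B_1$ multiplies this bound by at most $B_1^{-\mu/2}$, which gives (a). Consider two points not joined by an arc shorter than $1/B_1$. If they are joined by a parameter interval of length less than $1$, the chord is at least half the arc. Otherwise the chord is at least $\frac14$. This gives (b).
\end{proof}

\subsection{The equation for the tangent vector}
Assume \eqref{G}, and let $z$ parametrize the boundary of a patch of strength $a$. Put $\zeta_0=z$ and $\zeta_1=\bar z$. In the half-plane, a point of $\overline{\RR^2_+}$ is at least as far from $\bar x$ as from $x\in\overline{\RR^2_+}$. Hence Green's theorem gives
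\begin{equation}\label{vel}
u(z(\xi))=U(z(\xi))+a\sum_\iota\int_{|\eta-\xi|<1}R\big(z(\xi)-\zeta_\iota(\eta)\big)\,\zeta_\iota'(\eta)\dd\eta,
\end{equation}
where $\iota=0$ in the plane and $\iota\in\{0,1\}$ in the half-plane. The integrands vanish for $\frac14\le|\eta-\xi|\le1$. From now on, such integrands are extended by zero to $|\eta-\xi|\ge1$, and we write $\sigma=\eta-\xi$.

Differentiate \eqref{vel} in $\xi$ and divide by $z'(\xi)$. Each integral becomes $-\int\re(\kk\,\overline{z'(\xi)})\,\zeta_\iota'(\eta)/z'(\xi)\dd\eta$. Add to it $\int\re(\kk\,\overline{\zeta_\iota'(\eta)})\dd\eta=\int\partial_\eta R\dd\eta=0$. For a Lagrangian parametrization we obtain
\begin{equation}\label{weq}
\partial_tw=F\triangleq\frac{(z'\cdot\nabla)U(z)}{z'}+a\sum_\iota\cS_\iota,
\end{equation}
where, with $\cK_\iota(\xi,\eta)=\kk(z(\xi)-\zeta_\iota(\eta))\,\overline{\zeta_\iota'(\eta)}$,
\begin{equation}\label{S}
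\cS_0(\xi)=-\frac12\int\cK_0(\xi,\eta)\big(p(\xi)\bar p(\eta)-1\big)\dd\eta,\qquad
\cS_1(\xi)=-\frac12\int\cK_1(\xi,\eta)\big(p(\xi)p(\eta)-1\big)\dd\eta .
\end{equation}
The value of $F$ at a point of the curve does not depend on the parametrization. By \eqref{U},
\begin{equation}\label{far}
\big\|(z'\cdot\nabla)U(z)/z'\big\|_{n-1,\gamma}\le C_B\qquad\text{whenever }[w]_{n-1,\gamma}\le B .
\end{equation}
The estimates of $\cS_0$ and $\cS_1$ below use only \eqref{g}. They do not require $g$ to vanish near $0$.

\subsection{A singular integral estimate}
The following is a variant of Privalov's theorem.

\begin{lemma}\label{lem:SI}
Let $\kappa\in[0,1]$. Suppose that $\cK(\xi,\eta)$ vanishes for $|\sigma|\ge1$ and satisfies
\[
|\cK|+|\sigma||\partial_\xi\cK|\le\frac{\lambda(|\sigma|)}{|\sigma|},\qquad\Big|\int_{|\sigma|>r}\cK(\xi,\eta)\dd\eta\Big|\le\lambda(r)\quad(r>0).
\]
Then $\cT f(\xi)=\int\cK(\xi,\eta)(f(\eta)-f(\xi))\dd\eta$ satisfies $|\cT f|\le C[f]_\gamma$ and $|\delta_h\cT f|\le C[f]_\gamma\lambda(h)h^\gamma$ for $0<h\le1$.
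\end{lemma}

\begin{proof}
Let $[f]_\gamma=1$. The first bound is immediate, and it gives the second for $h\ge\frac14$. For smaller $h$, the region $|\eta-\xi|\le2h$ contributes at most $C\lambda(h)h^\gamma$ to each of $\cT f(\xi)$ and $\cT f(\xi+h)$. The rest of the difference is
\[
\int_{|\sigma|>2h}\big(\cK(\xi+h,\eta)-\cK(\xi,\eta)\big)\big(f(\eta)-f(\xi+h)\big)\dd\eta-\delta_hf(\xi)\int_{|\sigma|>2h}\cK(\xi,\eta)\dd\eta .
\]
This is bounded by $C\lambda(h)\big(h\int_h^\infty\sigma^{\gamma-2}\dd\sigma+h^\gamma\big)$.
\end{proof}

\section{Global regularity of \texorpdfstring{$C^{n,\mu}$}{C(n,mu)} patches in the plane}\label{sec:plane}

In this section we take $\kappa=1$ in \eqref{g}, and $\|\cdot\|$ stands for $\|\cdot\|_{n-1,\mu}$. Define
\[
\cL f(\xi)=\int_\RR\frac{g(|\sigma|)}{\sigma}\,\delta_\sigma f(\xi)\dd\sigma .
\]

\subsection{The structure of the self-induced term}

\begin{lemma}\label{lem:S0}
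If \eqref{G} holds and $[w]_{n-1,\mu}\le B$, then $\|\cS_0-i\cL\theta\|\le C_B$.
\end{lemma}

\begin{proof}
Write $\delta_\sigma z=\sigma z'q_\sigma$, where $q_\sigma=\int_0^1e^{\delta_{\tau\sigma}w}\dd\tau$ and $|q_\sigma-1|\le\frac19$. Then
\[
\cS_0=\int_{-1}^1\frac{g(|\sigma|e^\alpha|q_\sigma|)}{\sigma}\,E_\sigma\dd\sigma,\qquad
E_\sigma=\frac{e^{\overline{\delta_\sigma w}}}{2\,\overline{q_\sigma}}\big(e^{2i\delta_\sigma\theta}-1\big).
\]
Call a family of functions $f_\sigma(\xi)$, $|\sigma|\le1$, \emph{small} if $\|f_\sigma\|\le C_B$ and $\|f_\sigma\|_{C^{n-1}}\le C_B|\sigma|^\mu$. The family $\delta_\sigma w$ is small. By the chain rule, so are $q_\sigma-1$, $\log|q_\sigma|$ and $E_\sigma$. By the Leibniz rule, two small families satisfy
\begin{equation}\label{prod}
\|f_\sigma\tilde f_\sigma\|\le C\big(\|f_\sigma\|\,\|\tilde f_\sigma\|_{C^{n-1}}+\|f_\sigma\|_{C^{n-1}}\|\tilde f_\sigma\|\big)\le C_B|\sigma|^\mu .
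\end{equation}
By Taylor's formula, $E_\sigma-i\delta_\sigma\theta$ is a finite sum of such products. Moreover,
\[
g(|\sigma|e^\alpha|q_\sigma|)-g(|\sigma|e^\alpha)=\log|q_\sigma|\int_0^1g^{[1]}(|\sigma|e^\alpha|q_\sigma|^\tau)\dd\tau .
\]
By \eqref{g}, the last integral has norm at most $C_B$, and $\|g(|\sigma|e^\alpha)\|\le C_B\lambda(|\sigma|)$. Since $\lambda(|\sigma|)|\sigma|^{\mu-1}$ is integrable, \eqref{prod} yields
\[
\big\|\cS_0-i\cL\theta-iV(\cdot,\alpha(\cdot))\big\|\le C_B,\qquad
V(\xi,\beta)\triangleq\int\frac{g(e^\beta|\sigma|)-g(|\sigma|)}{\sigma}\,\delta_\sigma\theta(\xi)\dd\sigma .
\]
For $|\beta|\le\frac1{10}$ and $0\le j\le n$, the kernel of $\partial_\beta^jV$ is odd and is supported in $[-1,1]$. By \eqref{g} it is $O(|\sigma|^{-1})$, with derivative $O(\sigma^{-2})$. Apply Lemma \ref{lem:SI} with $\kappa=0$ to $\theta,\dots,\theta^{(n-1)}$. We get $\|\partial_\beta^jV(\cdot,\beta)\|\le C_B$ for $j\le n$, and the chain rule gives $\|V(\cdot,\alpha(\cdot))\|\le C_B$.
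\end{proof}

\subsection{The linear flow}
The norm of $\cL$ on H\"older spaces is not bounded uniformly in $M$ when $m$ is unbounded. The norm of its group is.

\begin{lemma}\label{lem:group}
For periodic $f\in C^{n-1,\mu}$ and $t\in\RR$, we have $\|e^{t\cL}f\|\le C(1+|t|)\|f\|$, with $C$ independent of the period.
\end{lemma}

\begin{proof}
The symbol of $\cL$ is $i\varpi(k)$, where $\varpi(k)=2\int_0^\infty g(\sigma)\sin(k\sigma)\frac{\dd\sigma}{\sigma}$ is real. We have $|\varpi'|\le2\int|g|\le C$, and
\[
k\varpi'(k)=-2\int_0^\infty g^{[1]}(\sigma)\sin(k\sigma)\frac{\dd\sigma}{\sigma}.
\]
This is bounded: split the integral at $\sigma=1/|k|$, and integrate by parts on the outer piece. Let $\phi$ be smooth and supported in a fixed annulus. Then $e^{it\varpi(2^j\cdot)}\phi$ has $H^1(\RR)$ norm at most $C(1+|t|)$ for all $j\ge0$. So its inverse Fourier transform has $L^1$ norm at most $C(1+|t|)$. The same holds for the low frequency block. The claim follows from the Littlewood--Paley characterization $C^{n-1,\mu}=B^{n-1+\mu}_{\infty,\infty}$; see \cite[Chapter 2]{BCD}.
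\end{proof}

\subsection{Closing estimates}

\begin{proposition}\label{prop:plane}
There are $\tau_0>0$ and $B_1\ge2$ with the following property. If the curves are $(\ell,\mu)$-regular at time $t_0$, with $\ell\le\frac14$, then they are $(\ell/B_1,\mu)$-regular throughout $[t_0,t_0+\tau_0/A(\ell)]$. Their lengths grow by at most a factor $2$ on this interval.
\end{proposition}

\begin{proof}
Use the parametrization of Lemma \ref{lem:restart}(i). For the approximate flow, $w(t)-w(0)$ is continuous in time with values in $C^{n-1,\mu}$. Suppose that \eqref{G} and $[w]_{n-1,\mu}\le B$ hold on $[0,t]$, where $t\le1$ and $B$ is chosen below. By \eqref{weq}, \eqref{far} and Lemma \ref{lem:S0},
\[
|\partial_tw|+\|\partial_t\alpha\|+\|\partial_t\theta-a\cL\theta\|\le C_B .
\]
Let $\theta_*$ be the convolution of $\theta(\cdot,0)$ with a fixed mollifier supported in $[-1,1]$. Then $\|\theta_*'\|_{C^n}\le C$, so $\|\cL\theta_*\|\le C$. The function $v=\theta-\theta_*$ is periodic and satisfies $\|v(0)\|\le C$ and $\|\partial_tv-a\cL v\|\le C_B$. Duhamel's formula and Lemma \ref{lem:group} give
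\[
[w(t)]_{n-1,\mu}\le C_0+C_Bt,
\]
with $C_0\ge1$ independent of $B$. Choose $B=C_0+1$. Then choose $\tau_0$ so small that $C_B\tau_0\le\frac12$ and Lemma \ref{lem:restart}(i) applies. By continuity, \eqref{G} and $[w]_{n-1,\mu}\le B$ hold on $[0,\tau_0]$. Lemma \ref{lem:restart}(ii) and $|\alpha|\le\frac1{10}$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Choose $\ell_0\le\frac14$ such that the initial curves are $(\ell_0,\mu)$-regular. Put $\ell_k=B_1^{-k}\ell_0$, $t_0=0$ and $t_{k+1}=t_k+\tau_0/A(\ell_k)$. By induction, on $[t_k,t_{k+1}]$ the curves are $(\ell_{k+1},\mu)$-regular and have length at most $C2^k$. Hence $\EE_{n,\mu}\le C\ell_{k+1}^{-n-1}$ on this interval, where $C$ now depends on the data. Since $m$ is nondecreasing,
\[
\HH(1/\ell_{k+1})-\HH(1/\ell_k)\le\frac{\log B_1}{m(1/\ell_k)\log(1/\ell_k)}\le C(t_{k+1}-t_k).
\]
Therefore $\HH(1/\ell_k)\le\HH(1/\ell_0)+Ct_k$, and \eqref{Osg} gives $t_k\to\infty$. By \eqref{mprop},
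\begin{equation}\label{final}
\HH\big(\EE_{n,\mu}(t)\big)\le\HH(1/\ell_0)+C(1+t)\qquad(t\ge0).
\end{equation}
This bound is uniform in $M$. Fix $t$. By the Arzel\`a--Ascoli theorem, the arc-length parametrizations of $\Phi^M_t(\partial D_j)$ converge in $C^n$ along a subsequence. The limits satisfy \eqref{final}, and they parametrize $\Phi_t(\partial D_j)$ by Lemma \ref{lem:flow}.
\end{proof}

\section{Global regularity of patches touching the wall}\label{sec:half}

In this section $n=1$ and $y=\im z\ge0$.

\subsection{The bound of the mirror term}
Throughout this subsection we assume \eqref{G} and $[w]_\gamma\le\frac1{10}$. Put
\[
\varrho=y^{1/(1+\gamma)},\qquad\Delta_\iota=|z(\xi)-\zeta_\iota(\eta)| .
\]

\begin{lemma}\label{lem:geom}
For $|\sigma|\le1$,
\begin{gather}
|y'|\le C\varrho^\gamma,\qquad|\delta_\sigma\varrho|\le C|\sigma|,\qquad\Delta_\iota\approx\iota y(\xi)+|\sigma|,\label{geo1}\\
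\frac{\lambda(\Delta_\iota)}{\Delta_\iota}\big(\iota|y'(\xi)|+|\sigma|^\gamma\big)\le C\lambda(|\sigma|)|\sigma|^{\gamma/2-1}.\label{geo2}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality is clear if $y=0$ or $y\ge1$. Otherwise it follows from $0\le y(\xi\pm\varrho)\le y\pm\varrho y'+C\varrho^{1+\gamma}$. It implies $|\varrho'|\le C$ where $y>0$, and hence the second inequality. The third follows from $\max\{y(\xi),\Delta_0\}\le\Delta_1\le2y(\xi)+\Delta_0$. Finally, $|y'|\le C\min\{1,\varrho^\gamma\}\le Cy^{\gamma/2}$, which gives \eqref{geo2}.
\end{proof}

Let $\cT_\iota f(\xi)=\int\cK_\iota(\xi,\eta)(f(\eta)-f(\xi))\dd\eta$, and let $P(\xi)=\int\cK_1(\xi,\eta)\dd\eta$ where $y(\xi)>0$. Then
\begin{equation}\label{split}
\cS_0=-\tfrac12\,p\,\cT_0\bar p,\qquad\cS_1=-\tfrac12\,p\,\cT_1p-\tfrac12(p^2-1)P .
\end{equation}
Here $|p^2-1|\le4|\sin\theta|\le C|y'|$, and the last term is understood to be $0$ where $y=0$. Note also that $P=0$ where $y\ge\frac18$.

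\begin{lemma}\label{lem:mirror}
Where $y>0$ we have
\begin{equation}\label{Pprime}
|P|\le C\lambda(\varrho),\qquad|P'|\le C\lambda(\varrho)/\varrho .
\end{equation}
Moreover, $|\cT_1p|+|\cS_\iota|\le C$ and $|\delta_h\cS_\iota|\le C\lambda(h)h^\gamma$ for $0<h\le1$ and $\iota=0,1$.
\end{lemma}

\begin{proof}
By \eqref{g}, we have $|\kk(x)|+|x||\nabla\kk(x)|\le C\lambda(|x|)/|x|$. With \eqref{geo1}, this gives the pointwise bounds on $\cK_\iota$ required in Lemma \ref{lem:SI}.

For the truncated integrals we pair $\sigma>0$ with $-\sigma$. The points $x_\pm=z(\xi)-\zeta_\iota(\xi\pm\sigma)$ both have modulus comparable to $\iota y+\sigma$, and $|x_++x_-|\le C(\iota y+\sigma^{1+\gamma})$. Since $\kk$ is odd,
\[
\big|\cK_\iota(\xi,\xi+\sigma)+\cK_\iota(\xi,\xi-\sigma)\big|\le C\lambda(\iota y+\sigma)\Big(\frac{\iota y}{(\iota y+\sigma)^2}+\sigma^{\gamma-1}\Big).
\]
Thus $|\int_{|\sigma|>r}\cK_\iota\dd\eta|\le C\lambda(\iota y+r)$. So Lemma \ref{lem:SI} applies to $\cT_0$ and $\cT_1$, and $|P|\le C\lambda(y)\le C\lambda(\varrho)$.

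To estimate $P'$, let $0<y(\xi)\le1$. Write $\nabla\kk[v]$ for the derivative of $\kk$ at $z(\xi)-\bar z(\eta)$ in the direction $v$. Then $P'=\int\nabla\kk[z'(\xi)]\,z'(\eta)\dd\eta$. Also $\int\nabla\kk[\bar z'(\eta)]\dd\eta=0$, because the integrand is an exact derivative. Hence
\[
P'(\xi)=\int\Big(\nabla\kk\big[z'(\xi)-\bar z'(\eta)\big]z'(\eta)+\nabla\kk\big[\bar z'(\eta)\big]\big(z'(\eta)-z'(\xi)\big)\Big)\dd\eta .
\]
Since $|z'(\xi)-\bar z'(\eta)|\le2|y'(\xi)|+C|\sigma|^\gamma$, we obtain
\[
|P'|\le C\lambda(y)\int_{-1}^1\frac{|y'|+|\sigma|^\gamma}{(y+|\sigma|)^2}\dd\sigma\le C\lambda(y)\frac{|y'|+y^\gamma}{y}\le C\lambda(\varrho)\frac{\varrho^\gamma}{\varrho^{1+\gamma}} .
\]
This proves \eqref{Pprime}.

It remains to estimate $f=(p^2-1)P$, which satisfies $|f|\le C\varrho^\gamma\lambda(\varrho)$ and is bounded. Let $c>0$ be small. If $h\ge c\varrho(\xi)$, then $\varrho\le Ch$ at both $\xi$ and $\xi+h$. So both values of $f$ are $O(h^\gamma\lambda(h))$. If $h<c\varrho(\xi)$, then $\varrho\approx\varrho(\xi)$ on $[\xi,\xi+h]$, and \eqref{Pprime} gives
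\[
|\delta_hf|\le Ch^\gamma\lambda(\varrho)+C\varrho^{\gamma-1}h\,\lambda(\varrho)\le Ch^\gamma\lambda(h).\qedhere
\]
\end{proof}

\subsection{Closing estimates}

\begin{proposition}\label{prop:half}
There are $\tau_0>0$, $C_1\ge1$ and $B_1\ge2$ with the following property. Suppose that the curves are $(\ell,\gamma_0)$-regular at time $t_0$, with $\ell\le\frac14$ and $\gamma_0\in[\mu/2,\mu]$. In the rescaled time, put $\gamma(t)=\gamma_0-C_1\kappa t$. As long as $t\le\tau_0$ and $\gamma(t)\ge\mu/2$, the parametrization of Lemma \ref{lem:restart}\textup{(i)} satisfies \eqref{G} and $[w(t)]_{\gamma(t)}\le\frac1{10}$. In particular, the original curves are $(\ell/B_1,\gamma(t))$-regular.
\end{proposition}

\begin{proof}
Suppose that \eqref{G} and the bound on $w$ hold on $[0,t]$. By \eqref{weq}, \eqref{far} and Lemma \ref{lem:mirror}, we have $|\partial_tw|\le C$ and, for $0<h\le1$,
\[
|\delta_hw(t)|\le\frac{h^{\gamma_0}}{100}+C\int_0^t\Big(1+\kappa\log\frac1h\Big)h^{\gamma(t')}\dd t'\le\Big(\frac1{100}+Ct+\frac C{C_1}\Big)h^{\gamma(t)} .
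\]
Choose $C_1$ large and $\tau_0$ small, so that the last bracket is at most $\frac1{20}$ and Lemma \ref{lem:restart}(i) applies. The quantity $[w(t)]_{\gamma(t)}$ is continuous in $t$, so the bounds persist. The last claim is Lemma \ref{lem:restart}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}\textup{(i)}]
We may assume $\varepsilon\le\mu/2$. Let $T\ge1$ and $\epsilon=\varepsilon/(C_1T)$. Since $m(r)=o(\log r)$, there is $\ell_0\le\frac14$ such that the initial curves are $(\ell_0,\mu)$-regular and \eqref{eps} holds for all $\ell\le\ell_0$. Iterate Proposition \ref{prop:half} with $\kappa=\epsilon/A(\ell_k)$, using the sequences $\ell_k$ and $t_k$ from the proof of Theorem \ref{thm:plane}. In the original time, the exponent decreases at the constant rate $C_1\kappa A=\varepsilon/T$. So it stays at least $\mu-\varepsilon$ on $[0,T]$. As in \eqref{final}, we get
\[
\HH\big(\EE_{1,\mu-\varepsilon}(t)\big)\le\HH(1/\ell_0)+C(1+t)\qquad(0\le t\le T),
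\]
with $C$ independent of $T$ and $M$. We let $M\to\infty$ as before.

If $m(r)=O(\sqrt{\log r})$, we can take $\log(1/\ell_0)\le C/\epsilon$. Then $\HH(1/\ell_0)\le C+C\log\log(1/\ell_0)\le C_\varepsilon T$, and the choice $T=\max\{1,t\}$ gives the growth bound. If $m$ is bounded, we take $\kappa=0$, and the exponent does not decrease.
\end{proof}

\subsection{The curvature estimate}

\begin{proof}[Proof of Theorem \ref{thm:half}\textup{(ii)}]
Fix $T$; constants may now depend on $T$ and the data. An $H^2$ curve is $C^{1,1/2}$. By the preceding proof with $\mu=\frac12$, there is $\ell$ such that the approximate curves are $(\ell,\frac14)$-regular on $[0,T]$, with bounded length. Rescale with this $\ell$ on the whole interval, and take $\kappa=1$ and $\gamma=\frac14$. At each time, use arc-length $s$, so that $\theta'$ is the curvature. By \eqref{weq},
\[
\frac{\mathrm d}{\mathrm dt}\int\theta'^2\dd s=2\int\theta'\,\partial_s\im F\dd s-\int\theta'^2\re F\dd s .
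\]
We have $|F|\le C$ by Lemma \ref{lem:mirror}. The derivative of the term involving $U$ is $O(1+|\theta'|)$. So it suffices to show that
\begin{equation}\label{H2}
\int\theta'\,\partial_s\im\cS_\iota\dd s\le C\int\theta'^2\dd s\qquad(\iota=0,1).
\end{equation}
Gronwall's inequality and weak lower semicontinuity as $M\to\infty$ then finish the proof.

Write $z'=z'(s)$, $\zeta'=\zeta_\iota'(s+\sigma)$ and $\phi=(-1)^\iota\theta(s+\sigma)-\theta(s)$, so that $\zeta'=z'e^{i\phi}$. The derivatives of $R$ are evaluated at $z(s)-\zeta_\iota(s+\sigma)$. Then $\im\cS_\iota=\int\nabla R\cdot z'\sin\phi\dd\sigma$. Differentiating at fixed $\sigma$, we find $\partial_s\im\cS_\iota=I_1+I_2+I_3$, where
\begin{gather*}
I_1=(-1)^\iota\int\nabla R\cdot z'\cos\phi\;\theta'(s+\sigma)\dd\sigma,\qquad
I_2=-\theta'(s)\int\nabla R\cdot(z'e^{-i\phi})\dd\sigma,\\
I_3=\int\nabla^2R[z'-\zeta',z']\sin\phi\dd\sigma .
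\end{gather*}
Put $\mathsf e=2\iota|y'(s)|+|\delta_\sigma\theta(s)|$. Then $|\sin\phi|\le|z'-\zeta'|\le\mathsf e$. By \eqref{geo2}, $\lambda(\Delta_\iota)\mathsf e/\Delta_\iota$ is bounded by a fixed integrable function of $\sigma$.

\emph{The term $I_1$.} Both $R(z(s)-\zeta_\iota(s'))$ and $\cos\phi$ are symmetric in $s$ and $s'=s+\sigma$. So the symmetric part of the kernel of $I_1$ is $\pm\frac12\nabla R\cdot(z'-\zeta')\cos\phi$. This is $O(\lambda(\Delta_\iota)\mathsf e/\Delta_\iota)$, and Young's inequality gives $|\int\theta'I_1\dd s|\le C\int\theta'^2\dd s$.

\emph{The term $I_2$.} Since $\int\nabla R\cdot\zeta'\dd\sigma=0$, we have $I_2=2\theta'\int\nabla R\cdot(iz')\sin\phi\dd\sigma=O(|\theta'|)$.

\emph{The term $I_3$.} Let $\cM(s)=\sup_{r>0}r^{-1}\int_{s-r}^{s+r}|\theta'|$. Then $\int\cM^2\dd s\le C\int\theta'^2\dd s$ and $|\delta_\sigma\theta|\le|\sigma|\cM$. Therefore
\begin{equation}\label{err}
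\int|\nabla^2R|\,\mathsf e\,|\delta_\sigma\theta|\dd\sigma\le C\cM\int_{-1}^1\frac{\lambda(\Delta_\iota)\mathsf e}{\Delta_\iota}\dd\sigma\le C\cM .
\end{equation}
This gives $|I_3|\le C\cM$ if $\iota=0$ or $y'(s)=0$. Otherwise $\iota=1$, and we may assume $0<y\le1$. Up to an error bounded by \eqref{err}, we may replace $z'-\zeta'$ and $\sin\phi$ by their values at $\sigma=0$. These are $v=2iy'(s)$ and a number of modulus at most $2|y'(s)|$. Since $\int\nabla^2R[v,\zeta']\dd\sigma=0$, we get
\[
|I_3|\le C\cM+C|y'|\Big|\int\nabla^2R[v,z'-\zeta']\dd\sigma\Big|\le C\cM+C|y'|^3\frac{\lambda(y)}{y}.
\]
Now $|y'|\lambda(y)\le C$ by \eqref{geo1}. Also $0\le y(s\pm r)\le y\pm ry'+\frac12r^2\cM$ for all $r>0$, so $y'^2\le2y\cM$. Hence $|I_3|\le C\cM$ in all cases, and \eqref{H2} follows.
\end{proof}

\section{Sharpness in the half-plane}\label{sec:sharp}

From now on we work with the exact kernel $G$.

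\subsection{Loss of H\"older regularity}
We need to know that particles near the wall keep their height for short times.

\begin{lemma}\label{lem:height}
If \eqref{G} holds and $[w]_\gamma\le\frac1{10}$, then $|u_2(z(\xi))|\le Cy(\xi)$ wherever $0<y(\xi)\le1$.
\end{lemma}

\begin{proof}
The function $U_2$ is Lipschitz and vanishes on the wall. We have $\Delta_1^2=\Delta_0^2+4y(\xi)y(\eta)$. So by \eqref{vel}, the rest of $u_2$ is bounded by
\[
C\int_{-1}^1\lambda(|\sigma|)\log\Big(1+\frac{Cy(\xi)y(\eta)}{\sigma^2}\Big)|y'(\eta)|\dd\sigma .
\]
By \eqref{geo1}, $y(\eta)\le C(\varrho+|\sigma|)^{1+\gamma}$ and $|y'(\eta)|\le C(\varrho+|\sigma|)^\gamma$, where $\varrho=\varrho(\xi)$. The region $|\sigma|\le\varrho$ contributes at most $C\varrho^\gamma y\lambda(y)\le Cy$. The remaining region contributes at most $Cy\int_0^1\lambda(\sigma)\sigma^{2\gamma-1}\dd\sigma\le Cy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(i)}]
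\textbf{Step 1: the model equation.} Let
\[
\cA f(X)=\int_\RR\Big(\frac1\sigma-\frac\sigma{\sigma^2+4}\Big)\delta_\sigma f(X)\dd\sigma .
\]
This operator is skew-adjoint, with symbol $i\pi\operatorname{sgn}(k)(1-e^{-2|k|})$. Fix a real Schwartz function $\varphi\ne0$ with Fourier support in $\{1\le|k|\le2\}$. Put $\varphi_\tau=e^{-\tau\cA}\varphi$, and let $\psi_\tau$ be the Schwartz primitive of $\varphi_\tau$. The second derivative of the phase does not vanish, so van der Corput's lemma gives $\|\psi_\tau\|_{C^2_b}\le C\tau^{-1/2}$. On the other hand, $\int\psi_\tau'\varphi_\tau=\|\varphi\|_{L^2}^2$. By the uniform boundedness principle, there is a real $Y\in C_b^2(\RR)$ with $\|Y\|_{C^2_b}\le1$ and
\begin{equation}\label{Y}
\sup_{\tau>0}\Big|\int Y'\varphi_\tau\dd X\Big|=\infty .
\end{equation}

\textbf{Step 2: the initial patch.} Let $0\le\psi\in C_c^\infty((\frac34,\frac54))$ equal $1$ near $1$. Put $e_j=2^{-j(1+\mu)}$ and
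\[
f_0(x_1)=\sum_{j\ge1}\psi(2^jx_1)\Big(e_j+e_j^{1+\mu}\,Y\Big(\frac{x_1-2^{-j}}{e_j}\Big)\Big).
\]
The terms are nonnegative, have disjoint supports, and are uniformly bounded in $C^{1,\mu}$. So $f_0\in C^{1,\mu}$. Let $D_1\subset\RR^2_+$ be a $C^{1,\mu}$ Jordan domain that coincides with $\{x_2>f_0(x_1)\}$ near the origin, and let $a_1=1$.

Suppose, for a contradiction, that $\|z_1'(t)\|_{C^\mu}$ is bounded on some interval $(0,T)$. Choose $\ell\le\frac14$ so small that the initial curve is $(\ell,\mu)$-regular and that, after rescaling, $[\theta(t)]_\mu\le\frac1{100}$ in arc-length on this interval. We work in the rescaled variables with $\kappa=1$, and constants may depend on $\ell$.

By Proposition \ref{prop:half}, on a short time interval the approximate Lagrangian parametrizations satisfy \eqref{G} and $[w]_{\mu/2}\le\frac1{10}$. Hence they converge in $C^1$ as $M\to\infty$. By \eqref{geo2}, the integrands in \eqref{S} have a common integrable majorant. So \eqref{weq} holds for the exact solution on this interval, with $|F|\le C$. At each of these times, the arc-length parametrization also satisfies \eqref{G}. We may therefore apply the lemmas of Sections \ref{sec:plane} and \ref{sec:half} to it, with $n=1$ and $\gamma=\mu$.

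\textbf{Step 3: the blow-up limit.} Put $d=e_j/\ell$. All $o(1)$ terms refer to $j\to\infty$, and are uniform for $X$ and $\tau$ in bounded sets. Since $m$ is unbounded, Lemma \ref{lem:G} and \eqref{g} give
\begin{equation}\label{slowg}
g(d)\to\infty,\qquad|g(d\sigma)-g(d)|\le C|\log\sigma|\quad(\sigma>0).
\end{equation}
Measure arc-length from the particle that starts at $(2^{-j},f_0(2^{-j}))/\ell$. At time $t=\tau/g(d)$, define
\[
\Theta_j(X,\tau)=d^{-\mu}\big(\theta(dX,t)-\theta(0,t)\big)\qquad\text{for }|X|\le1/(2d),
\]
and extend it continuously by a constant on each side. Then $|\Theta_j(X,\tau)-\Theta_j(X',\tau)|\le|X-X'|^\mu$ for all $X,X'$. By construction, $\Theta_j(X,0)\to\ell^\mu(Y'(X)-Y'(0))$.

Since $t=o(1)$, Lemma \ref{lem:height} and $|F|\le C$ give $y(0,t)=d(1+o(1))$ and $z'(0,t)=1+o(1)$. Put $\varrho_0=d^{1/(1+\mu)}$. For $|s|\le Cd$ we then have $\varrho(s)\approx\varrho_0$ and $|\sin\theta(s)|\le C\varrho_0^\mu$. Note that $\varrho_0^\mu\lambda(d)\to0$. We claim that
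\begin{equation}\label{claim}
\frac{\im F(dX)-\im F(0)}{g(d)\,d^\mu}=\cA\Theta_j(X)-\cA\Theta_j(0)+o(1).
\end{equation}
Terms of size $O(d^\mu)$ in the numerator are negligible. By \eqref{far} and Lemma \ref{lem:S0}, this applies to the increments of the term involving $U$ and of $\cS_0-i\cL\theta$.

Consider $\cL\theta$. By \eqref{slowg} and \eqref{g}, the kernel $g(d|\sigma|)/(g(d)\sigma)-1/\sigma$ is odd and is $O\big((1+|\log|\sigma||)/(g(d)|\sigma|)\big)$. Its derivative obeys the same bound with one more factor $1/|\sigma|$. Hence the contribution of $\cL\theta$ to \eqref{claim} is
\begin{equation}\label{c0}
\mathrm{p.v.}\int\Big(\frac1{Z-X}-\frac1Z\Big)\Theta_j(Z)\dd Z+o(1).
\end{equation}

For $\cS_1$ we use \eqref{split}. Since $\re\cK_1=\partial_\eta R(z(\xi)-\bar z(\eta))$, the function $P$ is purely imaginary. So $\im((p^2-1)P)=(\cos4\theta-1)\im P$. By \eqref{Pprime}, its increment over $[0,dX]$ is
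\[
O\big(\varrho_0^\mu d^\mu\lambda(d)+\varrho_0^{2\mu-1}d\,\lambda(d)\big)=O(d^\mu).
\]
Since $\cT_1p$ is bounded, the increment of $-\frac12p\,\cT_1p$ is, up to $O(d^\mu)$,
\[
-\frac{p(0)}2\int\big(\cK_1(dX,\eta)-\cK_1(0,\eta)\big)\big(p(\eta)-p(0)\big)\dd\eta+\frac{p(0)}2\big(p(dX)-p(0)\big)P(dX).
\]
We have $p(0)(p(dX)-p(0))=-2id^\mu\Theta_j(X)+O(\varrho_0^\mu d^\mu)$. So the second term is real up to $O(d^\mu)$. In the first term put $\eta=dZ$. Locally uniformly in $Z$,
\[
\frac d{g(d)}\cK_1(dX,dZ)=\frac1{X-Z-2i}+o(1),\qquad-\frac{p(0)}{2d^\mu}\big(p(dZ)-p(0)\big)=i\Theta_j(Z)+o(1).
\]
By \eqref{slowg} and the mean value theorem in the first variable of $\cK_1$, the normalized integrand is dominated by $C(1+|Z|)^{\mu-2}\log(2+|Z|)$. Thus the contribution of $\cS_1$ to \eqref{claim} is
\[
-\int\Big(\frac{Z-X}{(Z-X)^2+4}-\frac Z{Z^2+4}\Big)\Theta_j(Z)\dd Z+o(1).
\]
Adding \eqref{c0} proves \eqref{claim}.

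\textbf{Step 4: conclusion.} Since $|F|\le C$, the particle that starts at arc-length $dX$ is at arc-length $dX(1+O(t))$ at time $t$. The functions $\Theta_j$ and $\cA\Theta_j$ are equicontinuous in $X$, and $\cA\Theta_j$ is uniformly bounded. Integrating $\partial_t\theta=\im F$ along particles and using \eqref{claim}, we find
\[
\Theta_j(X,\tau)=\Theta_j(X,0)+\int_0^\tau\big(\cA\Theta_j(X,\tau')-\cA\Theta_j(0,\tau')\big)\dd\tau'+o(1).
\]
So a subsequence converges locally uniformly on $\RR\times[0,\infty)$. The limit $\Theta$ satisfies $|\Theta(X,\tau)|\le|X|^\mu$ and
\[
\partial_\tau\Theta=\cA\Theta-\cA\Theta(0,\tau),\qquad\Theta(X,0)=\ell^\mu\big(Y'(X)-Y'(0)\big).
\]
The functions $\varphi_\tau$ have mean zero and $\cA$ is skew-adjoint. Hence $\int\Theta(X,\tau')\varphi_{\tau-\tau'}(X)\dd X$ does not depend on $\tau'$. Therefore, for all $\tau>0$,
\[
\ell^\mu\Big|\int Y'\varphi_\tau\dd X\Big|=\Big|\int\Theta(X,\tau)\varphi(X)\dd X\Big|\le\int|X|^\mu|\varphi(X)|\dd X .
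\]
This contradicts \eqref{Y}.
\end{proof}

\subsection{Optimality of the growth rate}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(ii)}]
We return to the original variables. Let $Q=(0,\infty)^2$. Let $D_1\subset Q\cap B(0,1)$ be a smooth Jordan domain whose closure misses $\{x_1=0\}$. Take $a_1=-1$, and let the second patch be the mirror image of $D_1$ in $\{x_1=0\}$, with $a_2=1$. Then $\omega$ is odd in both variables, and the axes are invariant. The constants below do not depend on $D_1$, which is specified later.

\textbf{Step 1: the velocity near the origin.} Put
\[
I(r)=I(r,t)=4\int_{D_1(t)\cap\{|x|>2r\}}\frac{x_1x_2}{|x|^4}\big(2G-G^{[1]}\big)(|x|)\dd x .
\]
By Lemma \ref{lem:G}, there is $r_0\le\frac14$ such that $2G-G^{[1]}\approx\mm$ on $(0,2r_0]$. So on $(0,r_0]$ the function $I$ is nonincreasing, and $-C\le I(r)\le C\mm(r)\log(1/r)$. For $0\le x_2\le x_1\le r_0$ with $x_1>0$,
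\begin{equation}\label{key}
u(x)=I(x_1)\,(-x_1,x_2)+O\big(x_1\mm(x_1)\big).
\end{equation}
Indeed, the vorticity in $B(0,2x_1)$ contributes $O(x_1\mm(x_1))$. By symmetry, the velocity generated by the remaining vorticity vanishes at $0$ and has gradient $\operatorname{diag}(-I(x_1),I(x_1))$ there. Its second derivatives are $O(\mm(x_1)/x_1)$ on $B(0,\sqrt2x_1)$.

\textbf{Step 2: a moving barrier.} For constants $c_2,C_2,L_0$ to be chosen, solve
\[
\dot r_2=-r_2\big(I(r_2,t)+C_2\mm(r_2)\big),\quad r_2(0)=r_0,\qquad\quad\dot L=c_2L\,\mm(e^{-L}),\quad L(0)=L_0 .
\]
If $C_2$ is large, $r_2$ decreases. By \eqref{Osg}, $r_2$ stays positive and $L$ stays finite. Put $r_1=r_2e^{-L}$ and
\[
\Psi(x,t)=1-\frac{x_2}{x_1}-\frac{x_1}{r_2},\qquad\cB(t)=\{x_1>r_1,\ x_2>0,\ \Psi>0\}.
\]
Choose $D_1$ so that the closure of $Q\setminus D_1$ misses $\overline{\cB(0)}$. We claim that the closure of $Q\setminus D_1(t)$ misses $\overline{\cB(t)}$ for all $t$. If not, let $x$ be a common point at the first time of contact. At this time $\cB\subset D_1$.

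Put $\sigma=\log(r_2/x_1)\in[0,L]$ and $J=I(x_1)-I(r_2)\ge0$. The set $\cB$ contains the sector $\{x':0<\arg x'<\pi/8,\ 2x_1<|x'|<r_2/2\}$. Also $\mm(\rho)\ge\mm(\sqrt{x_1})\ge c\,\mm(x_1)$ for $\rho\le\sqrt{x_1r_2}$, by the hypothesis on $m(r^2)$. Hence
\begin{equation}\label{J}
c_0\,\mm(x_1)(\sigma-2)\le J\le C\,\mm(x_1)\,\sigma .
\end{equation}
We now differentiate along the trajectory through $x$, using \eqref{key}.

If $\Psi=0$ at $x$, then $x_1/r_2=e^{-\sigma}$ and $x_2/x_1=1-e^{-\sigma}$. So
\begin{align*}
-\frac{\mathrm d\Psi}{\mathrm dt}&\ge2I(x_1)(1-e^{-\sigma})+e^{-\sigma}\big(C_2\mm(r_2)-J\big)-C\mm(x_1)\\
&\ge2J(1-e^{-\sigma})+C_2e^{-\sigma}\mm(r_2)-C\mm(x_1),
\end{align*}
with $C$ independent of $C_2$. By \eqref{J}, this is positive when $\sigma$ exceeds a constant $\sigma_0$ independent of $C_2$. For $\sigma\le\sigma_0$ we have $\mm(x_1)\le C\mm(r_2)$, so it is positive if $C_2$ is large. Fix such a $C_2$.

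If $x_1=r_1$, then $\sigma=L$. Since $\mm(e^{-L})\le\mm(r_1)$ and $\mm(r_2)\le\mm(r_1)$,
\[
\frac{\mathrm d}{\mathrm dt}\log\frac{x_1}{r_1}\le\mm(r_1)\big(-c_0(L-2)+c_2L+C+C_2\big).
\]
This is negative for $c_2=c_0/2$ and $L_0$ large.

Thus each of the constraints $\Psi\ge0$ and $x_1\ge r_1$ that is active at $x$ held strictly along the trajectory just before the contact. The constraint $x_2\ge0$ always holds. So the particle was already in $\overline\cB$ at earlier times. This contradiction proves the claim.

\textbf{Step 3: conclusion.} The curve $\partial D_1(t)$ contains $[r_1,r_2]\times\{0\}$ and lies in $\{x_1>0\}$. Follow it to the left from $(r_1,0)$. Its tangent must turn by at least $\pi/3$ within arc-length $2r_1$. Therefore $\|z_1'(t)\|_{C^\gamma}\ge(2r_1)^{-\gamma}\ge e^{\gamma L}$. Finally,
\[
\frac{\mathrm d}{\mathrm dt}\HH(e^L)=\frac{\dot L}{L\,m(e^L)}\ge c_2 .
\]
By \eqref{mprop}, $\HH(e^{\gamma L})\ge c_2t-C_\gamma$ for large $t$. The theorem follows with $c=c_2/2$.
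\end{proof}

\begin{thebibliography}{99}
\bibitem{BaC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Ration. Mech. Anal. 127 (1994), 159--181.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BC} A. Bertozzi and P. Constantin, \emph{Global regularity for vortex patches}, Comm. Math. Phys. 152 (1993), 19--28.
\bibitem{CCW} D. Chae, P. Constantin and J. Wu, \emph{Inviscid models generalizing the two-dimensional Euler and the surface quasi-geostrophic equations}, Arch. Ration. Mech. Anal. 202 (2011), 35--62.
\bibitem{Ch} J.-Y. Chemin, \emph{Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 517--542.
\bibitem{El} T. M. Elgindi, \emph{Osgood's lemma and some results for the slightly supercritical 2D Euler equations for incompressible flow}, Arch. Ration. Mech. Anal. 211 (2014), 965--990.
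\bibitem{GP} F. Gancedo and N. Patel, \emph{On the local existence and blow-up for generalized SQG patches}, Ann. PDE 7 (2021), Paper No. 4.
\bibitem{JZ} J. Jeon and A. Zlato\v s, \emph{Well-posedness and finite time singularity for touching g-SQG patches on the plane}, arXiv:2509.01687.
\bibitem{KLi} A. Kiselev and C. Li, \emph{Global regularity and fast small scale formation for Euler patch equation in a smooth domain}, arXiv:1806.07744.
\bibitem{KL1} A. Kiselev and X. Luo, \emph{Illposedness of $C^2$ vortex patches}, arXiv:2204.06416.
\bibitem{KL2} A. Kiselev and X. Luo, \emph{The $\alpha$-SQG patch problem is illposed in $C^{2,\beta}$ and $W^{2,p}$}, arXiv:2306.04193.
\bibitem{KRYZ} A. Kiselev, L. Ryzhik, Y. Yao and A. Zlato\v s, \emph{Finite time singularity for the modified SQG patch equation}, Ann. of Math. 184 (2016), 909--948.
\bibitem{KS} A. Kiselev and V. \v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. 180 (2014), 1205--1220.
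\bibitem{KYZ} A. Kiselev, Y. Yao and A. Zlato\v s, \emph{Local regularity for the modified SQG patch equation}, Comm. Pure Appl. Math. 70 (2017), 1253--1315.
\bibitem{Ma} M. Maga\~na, \emph{Unified theory for regularity persistence of vortex patch boundaries}, arXiv:2608.02033.
\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.
\bibitem{MTXX} Q. Miao, C. Tan, L. Xue and Z. Xue, \emph{Local regularity and finite-time singularity for a class of generalized SQG patches on the half-plane}, arXiv:2410.19273.
\bibitem{TXX} C. Tan, L. Xue and Z. Xue, \emph{A revisit of patch solutions for the 2D Loglog-Euler type equation}, arXiv:2510.18759.
\end{thebibliography}

\end{document}
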